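\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\title{Shadows and ranks: the threshold for the algebraic Lov\'asz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tr}{tr}
\def\qed{\hfill $\Box$ \medskip}

\begin{document}
\maketitle

\begin{abstract}
Frankl and Tokushige asked for the minimum rank of the $s$th inclusion
matrix of an $r$-uniform hypergraph with a given number of edges.
Keevash showed that $\binom{x}{r}$ edges force rank at least
$\binom{x}{s}$ when $x$ is very large in terms of $r$, which is an
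algebraic form of Lov\'asz's version of the Kruskal-Katona theorem.
We prove this bound, with its case of equality, for all
$x \ge (2+o(1))r$, uniformly in $s$. The constant $2$ is best possible
for every $s$. The proof uses a randomised rank that is monotone under
shifting, and a tensor power argument inside a single level of the cube.
\end{abstract}

\section{Introduction}

The shadow $\partial G$ of an $r$-graph\footnote{An $r$-graph is a
family of $r$-element sets, called edges. We write $|G|$ for the number
of edges and $K^r_n$ for the family of all $r$-subsets of an $n$-set.
Isolated vertices are ignored when we describe cases of equality.}
$G$ is the family of $(r-1)$-sets that lie in an edge of $G$. Its
minimum size for given $|G|$ was found by Kruskal \cite{Kr} and Katona
\cite{Kat}. Their theorem is usually applied in the form given by
Lov\'asz \cite[Ex.~13.31]{Lo}: if $|G| \ge \binom{x}{r}$ with $x \ge r$
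real, then $|\partial G| \ge \binom{x}{r-1}$. By iteration, the edges of
$G$ then cover at least $\binom{x}{s}$ sets of each size $s \le r$.

This paper concerns the linear algebra version of this statement. The
inclusion matrix $M^r_s(G)$ has a row for each edge $e$ and a column for
each $s$-set $S$ of vertices, with entry $1$ if $S \subset e$ and $0$
otherwise. We write $\rk_s(G)$ for its rank over the reals. This is the
dimension of the space of polynomial functions of degree at most $s$ on
the incidence vectors of the edges. It is at most the number of covered
$s$-sets, and it can be smaller. Frankl and Tokushige \cite{FT} asked for
the minimum of $\rk_s(G)$ in terms of $|G|$. Gottlieb \cite{Go} had shown
that $\rk_s(K^r_n)=\binom{n}{s}$ for $n \ge r+s$, and Keevash proved that
large complete $r$-graphs are optimal.

\begin{theo} \label{keevash} {\bf (Keevash \cite{Ke})}
Suppose $r>s\ge 1$ and $x$ is sufficiently large in terms of $r$ and $s$.
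If $G$ is an $r$-graph with $\binom{x}{r}$ edges then
$\rk_s(G) \ge \binom{x}{s}$, with equality only if $x$ is an integer and
$G=K^r_x$.
\end{theo}

Unlike Lov\'asz's theorem, this is false without a lower bound on $x$.
The bound that comes from the proof in \cite{Ke} is exponentiated at each
step of an induction on $s$, so the theorem says nothing when $r$ is
comparable to $x$. The case $s=1$ of the rank problem had been solved
completely by Ahlswede, Aydinian and Khachatrian \cite{AAK} (see also
their survey \cite{AAK2}). They showed in particular that an $r$-graph
with $\rk_1(G) = k \ge 2r$ has at most $\binom{k}{r}$ edges, and that
this fails for $k=2r-1$. For general $s$, Grosu, Person and Szab\'o
\cite{GPS} and Plaza and Xiang \cite{PX} studied $r$-graphs that are very
nearly complete. Non-uniform versions are treated in
\cite{KS,NW,GGHNY}.

We determine asymptotically the range in which the algebraic Lov\'asz
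theorem holds, for all $s$ at once.

\begin{theo} \label{main}
For every $\eps>0$ there is $x_0$ with the following property. Suppose
$x \ge x_0$, $1 \le s<r \le (1/2-\eps)x$ and $G$ is an $r$-graph with
$\binom{x}{r}$ edges. Then $\rk_s(G) \ge \binom{x}{s}$, with equality if
and only if $x$ is an integer and $G=K^r_x$.
\end{theo}

Here $x_0$ depends only on $\eps$, and the number of vertices is
arbitrary. Thus in this range any $\binom{x}{s}$ or fewer rows of
$M^r_s(K^r_n)$ span at most $\binom{x}{r}$ of its rows. Dually, the null
$s$-designs supported on any $\binom{x}{r}$ blocks form a space of
dimension at most $\binom{x}{r}-\binom{x}{s}$.

A construction from \cite{AAK} shows that the constant $1/2$ is optimal
for every $s$. Let $G$ consist of the sets $e \cup \{v\}$ and
$e \cup \{v'\}$, where $e \in K^{r-1}_{2r-2}$ and $v,v'$ are two new
vertices. Then $|G| = \frac{2r}{2r-1}\binom{2r-1}{r} = \binom{x}{r}$ with
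$x>2r-1$. Let $1 \le s<r$. The columns of $M^r_s(G)$ indexed by
$T \cup \{v\}$ and $T \cup \{v'\}$ have a sum that lies in the span of
the columns avoiding $v$ and $v'$. Hence
$\rk_s(G) \le \binom{2r-2}{s}+\binom{2r-2}{s-1} = \binom{2r-1}{s}
< \binom{x}{s}$. So the threshold for $x$ in Theorem \ref{keevash} lies
between $2r-1$ and $(2+o(1))r$.

A basic difficulty with ranks is that shifting, the standard tool for
shadows since \cite{EKR}, can increase them.\footnote{The shift $S_{ij}$
replaces $j$ by $i$ in every edge that contains $j$ but not $i$, unless
the resulting set is already an edge. An $r$-graph on an ordered set is
shifted if it is fixed by all $S_{ij}$ with $i<j$. Any $r$-graph can be
made shifted by finitely many such operations.} For example, it turns a
$4$-cycle, which has $\rk_1=3$, into a triangle with a pendant edge,
which has $\rk_1=4$. We show that monotonicity is restored by averaging.
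For a set $J$ of vertices, let $M_J$ be obtained from $M^r_s(G)$ by
replacing the $(e,S)$ entry with $0$ unless $e \sm S \subset J$. Let
$\Phi_s(G)$ be the average rank of $M_J$ over all sets $J$ of vertices.

\begin{theo} \label{shift}
For any $r$-graph $G$, any $s \le r$ and any distinct vertices $i,j$ we
have $\Phi_s(S_{ij}G) \le \Phi_s(G) \le \rk_s(G)$.
\end{theo}

We prove Theorem \ref{main} by first proving it approximately and then
removing the error. Section 2 lists some estimates for binomial
coefficients. In section 3 we obtain a weak bound from Lov\'asz's theorem;
its error is too large for our purposes by a constant factor. Section 4
contains the proof of Theorem \ref{shift}, which we use in section 5 to
reduce the error when $s$ is close to $r$. Section 6 does the same when
$s$ is far from $r$: we intersect random copies of a counterexample until
it contradicts Lov\'asz's theorem. In section 7 we combine these results
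into one uniform estimate. Section 8 shows that this estimate improves
itself to the exact theorem, by deleting vertices of minimum degree as in
\cite{Ke}. We finish with some remarks on what remains open.

\medskip

\nib{Notation.} We write $[n]=\{1,\dots,n\}$ and always put $t=r-s$. For
a vertex $v$ let $G \sm v=\{e \in G: v \notin e\}$ and
$G/v=\{e \sm \{v\}: v \in e \in G\}$. We write $\mb{R}^G$ for the space
of real functions on sets that vanish outside $G$. Throughout,
$0<\eps<1/4$. The word `large' and the notation $o(1)$ may depend on
fixed parameters such as $\eps$, but never on $r$, $s$, $n$ or $G$.

\section{Technical estimates}

Put $\lambda_{r,s}(y)=\binom{y}{s}/\binom{y}{r}$. The next three facts
follow by integrating
$\frac{d}{dy}\log\binom{y}{k}=\sum_{i<k}\frac{1}{y-i}$.
\begin{equation} \label{f1}
\mbox{If } y \ge y'>k \mbox{ then } \quad
\frac{k(y-y')}{y} \le \log \binom{y}{k} - \log \binom{y'}{k}
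\le \frac{k(y-y')}{y'-k}.
\end{equation}
\begin{equation} \label{f2}
\mbox{If } y \ge y' \ge r \mbox{ then } \quad
\frac{t(y-y')}{y} \le \log \frac{\lambda_{r,s}(y')}{\lambda_{r,s}(y)}
\le \frac{t(y-y')}{y'-r+1}.
\end{equation}
\begin{equation} \label{f3}
\mbox{If } k \ge 0 \mbox{ is bounded and } i \le n/2 \mbox{ then } \quad
\binom{n-k}{i} = (1+O(1/n))\left(1-\frac{i}{n}\right)^k\binom{n}{i}.
\end{equation}
Since $\lambda_{k,k-1}$ is decreasing, Lov\'asz's theorem has the
following consequence for a $k$-graph $H$.
\begin{equation} \label{lov}
\mbox{If } y \ge k,\ 0 \le \gamma \le 1 \mbox{ and }
|H| \ge \gamma\binom{y}{k} \mbox{ then }
|\partial H| \ge \gamma\binom{y}{k-1}.
\end{equation}
We also need two finer estimates, which are proved in the appendix.

\begin{lemma} \label{diff}
Suppose $1 \le s \le r \le y/2$. For $0<b \le 1$ and $1 \le j \le r$
define $A_j(b)$ by
$\binom{y}{j}-\binom{y-b}{j} = bA_j(b)\binom{y-1}{j-1}$. Then
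$1 \le A_s(b) \le A_r(b) \le 2$ and
$\left|\frac{d}{db}\log (A_s(b)/A_r(b))\right| \le 2t/r$.
\end{lemma}

\begin{lemma} \label{sums}
There is $C=C(\eps)$ such that if $y \ge C$, $2 \le j \le (1/2-\eps)y$
and $B_k=\sum_{i \le k}\binom{y-1}{i}$, then
$\binom{y}{j}B_{j-1}/B_j \ge \binom{y-C/y}{j-1}$.
\end{lemma}

\section{A weak bound}

Put $f_j(G)=\rk_j(G)-\rk_{j-1}(G)$ for $0 \le j \le r$, where
$\rk_{-1}=0$. These numbers sum to $\rk_r(G)=|G|$. The next lemma is the
usual argument with standard monomials (compare \cite{NW,GGHNY}).

\begin{lemma} \label{complex}
For any $r$-graph $G$ there is a family $\Delta$, closed under taking
subsets, that has exactly $f_j(G)$ members of size $j$ for
$0 \le j \le r$.
\end{lemma}

\nib{Proof.} For a set $S$ let $\chi_S$ be the function on $G$ that
indicates the edges containing $S$. If $|T|=i \le j$ then
$\binom{r-i}{j-i}\chi_T$ is the sum of $\chi_S$ over the $j$-sets
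$S \supset T$. So the functions $\chi_S$ with $|S| \le j$ span a space of
dimension $\rk_j(G)$. Order sets by size, breaking ties
colexicographically, and put $S$ in $\Delta$ if $\chi_S$ is not a linear
combination of the earlier functions. Then $\Delta$ has the stated number
of members of each size. If $T$ precedes $S$ and $v \notin S$ then
$T \cup \{v\}$ precedes $S \cup \{v\}$. Multiplying a linear relation by
$\chi_{\{v\}}$ now shows that $S \notin \Delta$ implies
$S \cup \{v\} \notin \Delta$. \qed

\begin{lemma} \label{weak}
There is $C=C(\eps)$ with the following property. Suppose $y$ is large,
$0 \le s \le j \le r$, $j \le (1/2-\eps)y$ and $0 \le \gamma \le 1$. If
$G$ is an $r$-graph with $\rk_j(G) \ge \gamma\binom{y}{j}$ then
$$\rk_s(G) \ge \gamma\binom{y}{s}\exp\left(-Cs(j-s)/y^2\right).$$
\end{lemma}

\nib{Proof.} The cases $s=0$ and $s=j$ are trivial, so suppose
$1 \le s<j$. Take $C$ and $B_k$ from Lemma \ref{sums} and put
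$\gamma'=\gamma\binom{y}{j}/B_j \le 1$, so that
$\rk_j(G) \ge \gamma' B_j$. We claim that
$\rk_{j-1}(G) \ge \gamma' B_{j-1}$. If $f_j(G)<\gamma'\binom{y-1}{j}$
this follows by subtraction. Otherwise Lemma \ref{complex} and
(\ref{lov}) give $f_i(G) \ge \gamma'\binom{y-1}{i}$ for all $i \le j$,
and it follows by summation. By Lemma \ref{sums} we obtain
$\rk_{j-1}(G) \ge \gamma\binom{y-C/y}{j-1}$.

Now repeat this step, $j-s$ times in all. Each step lowers the bottom
entry of the binomial coefficient by $1$ and the top entry by at most
$2C/y \le 1$, and the top entry falls by at most $C$ in total. So the
hypotheses of Lemma \ref{sums} persist, and
$\rk_s(G) \ge \gamma\binom{y-2C(j-s)/y}{s}$. The result follows from
(\ref{f1}), with $8C$ in place of $C$. \qed

\section{Proof of Theorem \ref{shift}}

Multiply row $e$ of $M^r_s(G)$ by $\tau^{|e \sm J|}$ and column $S$ by
$\tau^{-|S \sm J|}$. This preserves the rank, and the resulting matrix
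tends to $M_J$ as $\tau \to 0$. So $M_J$ has rank at most $\rk_s(G)$,
which gives the second inequality.

For the first, identify a set $S$ with the monomial $\prod_{v \in S}u_v$,
so that $\mb{R}^G$ becomes a space of multilinear polynomials. Let
$\partial_v=\partial/\partial u_v$ and $D_J=\sum_{v \in J}\partial_v$.
The matrix of $D_J^t$ on $\mb{R}^G$ is $t!\,M_J$. Put
$N_J(G)=\dim(\mb{R}^G \cap \ker D_J^t)$ and fix a set $K$ avoiding $i$
and $j$. As shifting preserves $|G|$, it is enough to show that $S_{ij}$
decreases neither of the sums
$$N_{K \cup \{i\}}(G)+N_{K \cup \{j\}}(G) \quad \mbox{ and } \quad
N_K(G)+N_{K \cup \{i,j\}}(G).$$
Write
$\mb{R}^G=U_0 \oplus u_iX \oplus u_jY \oplus u_iu_jU_2$, where
$U_0,X,Y,U_2$ are spanned by monomials in the other variables. The shift
fixes $U_0$ and $U_2$, and it replaces $(X,Y)$ by $(X+Y,X \cap Y)$. For
any subspace $Z$ the quantity
\begin{equation} \label{super}
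d_Z(X,Y)=\dim (Z \cap (X+Y))+\dim (Z \cap X \cap Y)
-\dim (Z \cap X)-\dim (Z \cap Y)
\end{equation}
is non-negative. Indeed, the formula for the dimension of a sum gives
\begin{equation} \label{quot}
d_Z(X,Y)=\dim \frac{(Z+X) \cap (Z+Y)}{Z+(X \cap Y)}.
\end{equation}

Let $\nu(U,U')$ be the nullity of $(D_K+\partial_i)^t$ on
$U \oplus u_iU'$. The first sum equals
$$\nu(U_0,X)+\nu(U_0,Y)+\nu(X,U_2)+\nu(Y,U_2).$$
Apply (\ref{super}) to the kernel of $(D_K+\partial_i)^t$, once with the
spaces $U_0 \oplus u_iX$, $U_0 \oplus u_iY$ and once with
$X \oplus u_iU_2$, $Y \oplus u_iU_2$. We see that the first sum does not
decrease.

Now let $Z$ be the kernel of $D_K^t$ on multilinear polynomials in the
variables other than $u_i,u_j$. The shift increases $N_K$ by exactly
$d_Z(X,Y)$, so we must show that it decreases $N_{K \cup \{i,j\}}$ by at
most this amount. The elements of $\mb{R}^G$ are the polynomials
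$$f=\big(f_0+(u_i+u_j)p+u_iu_jf_2\big)+(u_i-u_j)q$$
with $f_0 \in U_0$, $f_2 \in U_2$, $p+q \in X$ and $p-q \in Y$. The
operator $D=D_{K \cup \{i,j\}}$ commutes with the exchange of $u_i$ and
$u_j$. So $D^tf=0$ if and only if $D^t$ kills the first bracket and
$q \in Z$. Let $T$ be the space of all $p$ for which $D^t$ kills the
first bracket for some $f_0 \in U_0$ and $f_2 \in U_2$. On
$\mb{R}^G \cap \ker D^t$, the map $f \mapsto p$ has image
$$P(X,Y)=\{p \in T: p+q \in X \mbox{ and } p-q \in Y
\mbox{ for some } q \in Z\}.$$
Its kernel depends only on $U_0$, $U_2$ and $X \cap Y$, so it is not
changed by the shift.

We have $P(X,Y) \subset (Z+X) \cap (Z+Y)$ and $P(X,Y) \subset X+Y$.
Suppose $p \in P(X,Y)$ can be written as $q+h$ with $q \in Z$ and
$h \in X \cap Y$. Then $p+q=2p-h \in X+Y$ and $p-q \in X \cap Y$, so
$p \in P(X+Y,X \cap Y)$. By (\ref{quot}), such $p$ form a subspace of
codimension at most $d_Z(X,Y)$ in $P(X,Y)$. Therefore
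$\dim P(X+Y,X \cap Y) \ge \dim P(X,Y)-d_Z(X,Y)$, as required. \qed

\nib{Remark.} There is a reason for the average over $J$. Up to signs,
the direct sum of the matrices $M_J$ is a restriction of the natural map
$\Lambda^rV \otimes \Lambda V \to \Lambda^sV \otimes \Lambda V$, where
$V=\mb{R}^n$. This map commutes with the whole of $GL(V)$, which is the
kind of symmetry behind Kalai's algebraic shifting \cite{Kal}.

\medskip

The two recursions for ranks in \cite[section 7]{Ke} combine into a
single recursion for $\Phi$.

\begin{lemma} \label{rec}
If $G$ is an $r$-graph, $v$ is a vertex and $1 \le s<r$ then
$$2\Phi_s(G) \ge \Phi_s(G \sm v)+\Phi_{s-1}(G \sm v)
+\Phi_{s-1}(G/v)+\Phi_s(G/v).$$
\end{lemma}

\nib{Proof.} Fix $K$ avoiding $v$ and write $f=f_0+u_vf_1$ with
$f_0 \in \mb{R}^{G \sm v}$ and $f_1 \in \mb{R}^{G/v}$. The rank of
$D_K^t$ on $\mb{R}^G$ is the sum of its ranks on these two spaces, which
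accounts for the first and third terms. Next,
$$D_{K \cup \{v\}}^tf=D_K^tf_0+tD_K^{t-1}f_1+u_vD_K^tf_1.$$
If this vanishes then $D_K^tf_1=0$ and hence $D_K^{t+1}f_0=0$. If
moreover $f_0=0$ then $D_K^{t-1}f_1=0$. So the nullity of
$D_{K \cup \{v\}}^t$ is at most that of $D_K^{t+1}$ on
$\mb{R}^{G \sm v}$ plus that of $D_K^{t-1}$ on $\mb{R}^{G/v}$. This
accounts for the other two terms, and we finish by averaging over $K$.
\qed

\section{Approximate bounds, I}

Here we treat the case when $s$ is close to $r$. After shifting, the
first vertex has large degree, as in Frankl's proof \cite{Fr} of the
Kruskal-Katona theorem. We then iterate Lemma \ref{rec}. Under this
iteration $r-s$ behaves like a random walk with a drift towards $0$,
where the required bound is trivial.

\begin{prop} \label{near}
There is $\delta=\delta(\eps)>0$ such that if $x$ is large,
$\eps x \le r \le (1/2-\eps)x$, $0 \le t \le \delta x$ and $G$ is an
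$r$-graph with $\binom{x}{r}$ edges, then
$\rk_s(G) \ge (1-e^{-\delta x})\binom{x}{s}$.
\end{prop}

\nib{Proof.} Put $\mu=\sqrt{(1+\eps)/(1-\eps)}>1$ and
$\theta=(1+\sqrt{1-\eps^2})/2<1$. Let $L=\lfloor \delta_1x \rfloor$, and
suppose $t \le \delta_1x$. For $0 \le k \le L$, call a triple $(q,j,y)$
a $k$-state if $j \le q$ are integers, $y$ is real, and
$$0 \le r-q \le L-k, \qquad 0 \le s-j \le L-k, \qquad
|y-x| \le 8\eps^{-2}(L-k).$$
We fix $\delta_1=\delta_1(\eps)>0$ so small that every state satisfies
$\eps/2 \le q/y \le (1-\eps)/2$ and $q-j \le \eps^3y/16$. We will show by
induction on $k$ that if $(q,j,y)$ is a $k$-state and $H$ is a shifted
$q$-graph with $|H| \le \binom{y}{q}$, then
\begin{equation} \label{walk}
\Phi_j(H) \ge (1-\mu^{q-j}\theta^k)\lambda_{q,j}(y)|H|.
\end{equation}
This suffices. Indeed, by Theorem \ref{shift} we have
$\rk_s(G) \ge \Phi_s(H)$ for some shifted $H$ with $|H|=|G|$. The triple
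$(r,s,x)$ is an $L$-state, and $\mu^t\theta^L \le e^{-\delta x}$ for
$t \le \delta x$ if $\delta \le \delta_1$ is small enough.

Inequality (\ref{walk}) is trivial if $k=0$, if $j=q$, or if $H$ is
empty. Otherwise let $v$ be the first vertex, $H_0=H \sm v$ and
$H_1=H/v$. These are shifted, and $\partial H_0 \subset H_1$. Put $p=q/y$
and $z=p/(1-p) \le 1-\eps$. By (\ref{lov}) we have
$|H_1| \ge \min\{z|H_0|,\binom{y-1}{q-1}\}$, and either alternative
implies $|H_1| \ge p|H|$. So there is $a \ge 0$ with
$$|H_1|=(1+a)p|H|, \qquad |H_0|=(1-za)(1-p)|H|, \qquad
1+a \le 1/p \le 2/\eps.$$
It follows that $|H_0| \le \binom{y-1}{q}$. Putting $y_1=y-1+4a/\eps$, we
also have
$$|H_1| \le (1+a)\binom{y-1}{q-1} \le
\left(1+\frac{4a}{\eps y}\right)^{q-1}\binom{y-1}{q-1}
\le \binom{y_1}{q-1}.$$
For $i \in \{j-1,j\}$ the triples $(q,i,y-1)$ and $(q-1,i,y_1)$ are
$(k-1)$-states, so the induction hypothesis applies to all four terms in
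Lemma \ref{rec}. By (\ref{f2}), the cost of using $y_1$ in place of $y-1$
is small: for these $i$,
\begin{equation} \label{cost}
(1+a)\frac{\lambda_{q-1,i}(y_1)}{\lambda_{q-1,i}(y-1)}
\ge (1+a)\left(1-\frac{8a(q-j)}{\eps y}\right)
\ge (1+a)\left(1-\frac{\eps^2a}{2}\right) \ge 1+za.
\end{equation}
Write $\lambda=\lambda_{q,j}(y)$ and $\sigma=j/y$. Directly from the
definitions,
\begin{align*}
(1-p)\lambda_{q,j}(y-1) &= p\lambda_{q-1,j}(y-1) = (1-\sigma)\lambda,\\
(1-p)\lambda_{q,j-1}(y-1) &= p\lambda_{q-1,j-1}(y-1) = \sigma\lambda.
\end{align*}
Put $E=\mu^{q-j}\theta^{k-1}$, $c_0=1-\sigma+\sigma\mu \ge 1$ and
$c_1=\sigma+(1-\sigma)/\mu \le 1$. We obtain
\begin{align*}
\Phi_j(H_0)+\Phi_{j-1}(H_0) &\ge (1-za)(1-c_0E)\lambda|H|,\\
\Phi_{j-1}(H_1)+\Phi_j(H_1) &\ge (1+za)(1-c_1E)\lambda|H|.
\end{align*}
In the second line we use (\ref{cost}) for a term whose bound in
(\ref{walk}) is non-negative, and $\Phi \ge 0$ for any other term. Adding
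and using $c_0 \ge c_1$ gives
$2\Phi_j(H) \ge (2-(c_0+c_1)E)\lambda|H|$. Finally,
$\sigma \le (1-\eps)/2$ implies
$c_0+c_1=1+\sigma\mu+(1-\sigma)/\mu \le 2\theta$, which proves
(\ref{walk}). \qed

\section{Approximate bounds, II}

When $s$ and $t$ are both linear in $x$, Lemma \ref{weak} loses a
constant factor. We remove this factor by a tensor power argument, in
which the power of $G$ is an intersection of randomly permuted copies of
$G$.

We recall the standard decomposition of the space of real functions on
$K^r_n$ for $n \ge 2r$ (see \cite{GM}). It is an orthogonal sum
$V_0 \oplus \dots \oplus V_r$ of pairwise non-isomorphic, absolutely
irreducible representations of $S_n$. Here
$\dim V_j=\binom{n}{j}-\binom{n}{j-1}$, and $V_0 \oplus \dots \oplus V_j$
is the column space of $M^r_j(K^r_n)$. Let $\Pi_j$ be the orthogonal
projection onto $V_j$. For $G \subset K^r_n$ define
$$W_j(G)=\Pi_j\big(\mb{R}^G \cap (V_j \oplus \dots \oplus V_r)\big).$$
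The space $\mb{R}^G \cap (V_j \oplus \dots \oplus V_r)$ has dimension
$|G|-\rk_{j-1}(G)$, so $\dim W_j(G)=f_j(G)$. Also $W_j$ is monotone in
$G$, and $W_j(gG)=gW_j(G)$ for $g \in S_n$.

Let $g$ be a uniformly random permutation. If $U,W \subset V_j$ are
subspaces with orthogonal projections $P_U,P_W$, then Schur's lemma gives
\begin{equation} \label{schur1}
\mb{E}\dim(U \cap gW) \le \mb{E}\tr(P_U\,gP_Wg^{-1})
= \frac{\dim U \dim W}{\dim V_j}.
\end{equation}
If $G,G' \subset K^r_n$ have densities $\alpha,\alpha'$, then the density
of $G' \cap gG$ has mean $\alpha\alpha'$. By Schur's orthogonality
relations its variance is
\begin{equation} \label{schur2}
\sum_{j \ge 1}\frac{\|\Pi_j1_G\|^2\,\|\Pi_j1_{G'}\|^2}{\dim V_j}
\le \max_{j \ge 1}\frac{1}{\dim V_j},
\end{equation}
where the norms are taken in the uniform probability measure.

\begin{prop} \label{far}
Fix $\eps,\eta,B>0$ with $\eta<1$. Suppose $x$ is large,
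$s,t \ge \eps x$, $r \le (1/2-\eps)x$ and $n \le x+B$. If
$G \subset K^r_n$ has $\binom{x}{r}$ edges then
$\rk_s(G) \ge (1-\eta)\binom{x}{s}$.
\end{prop}

\nib{Proof.} Choose a constant $C$ with $(1-\eps)^C \le \eps/4$, and then
an integer $M$ with $(1-\eta/2)^M \le 2^{-C-2}$. Put $b=n-x$,
$\rho=r/n \ge \eps$, $\sigma=s/n$ and $h=\lceil \sqrt{n} \rceil$. By
(\ref{f3}) the density of $G$ is $(1+o(1))(1-\rho)^b$, which is bounded
away from $0$. For $1 \le i \le r$ we have
\begin{equation} \label{geom}
\binom{n}{i-1} \le (1-2\eps)\binom{n}{i},
\end{equation}
and so $\dim V_i \ge 2\eps n$.

Suppose that
$\rk_s(G)<(1-\eta)\binom{x}{s}=(1-\eta+o(1))(1-\sigma)^b\binom{n}{s}$.
By (\ref{geom}) the spaces $V_j$ with $s-h<j \le s$ have total dimension
$(1-o(1))\binom{n}{s}$. So for one such $j$ we have
$$\dim W_j(G) \le \beta\dim V_j, \qquad \mbox{where }
\beta=(1-\eta/2)(1-\sigma)^b.$$
Let $G'=g_1G \cap \dots \cap g_MG$ for independent random permutations
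$g_1,\dots,g_M$. Then $W_j(G')$ is contained in every $g_lW_j(G)$, so
(\ref{schur1}) gives $\mb{E}f_j(G') \le \beta^M\binom{n}{j}$. Applying
(\ref{schur2}) and Chebyshev's inequality to one copy at a time, we see
that with probability $1-o(1)$ the density of $G'$ is
$(1+o(1))(1-\rho)^{Mb}$. By Markov's inequality we can therefore fix the
permutations so that
\begin{equation} \label{both}
f_j(G') \le 2\beta^M\binom{n}{j} \qquad \mbox{and} \qquad
|G'| \ge \frac{1}{2}(1-\rho)^{Mb}\binom{n}{r}.
\end{equation}

By (\ref{geom}) we have
$\sum_{i \le r-h}f_i(G') \le \binom{n}{r-h}=o\big(\binom{n}{r}\big)$ and
$\sum_{i \le r}\binom{n}{i} \le \frac{1}{2\eps}\binom{n}{r}$. Since the
$f_i(G')$ sum to $|G'|$, there is $i$ with $r-h<i \le r$ and
$$f_i(G') \ge \frac{\eps}{2}(1-\rho)^{Mb}\binom{n}{i}
\ge \binom{n-Mb-C}{i},$$
where the last step uses (\ref{f3}) and the choice of $C$. As $j<i$,
Lemma \ref{complex} and Lov\'asz's theorem give
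$$f_j(G') \ge \binom{n-Mb-C}{j}=(1+o(1))(1-\sigma)^{Mb+C}\binom{n}{j}.$$
Comparing with (\ref{both}) we get
$2^{-C} \le (1-\sigma)^C \le (2+o(1))(1-\eta/2)^M$, contrary to the
choice of $M$. \qed

\section{A uniform approximate bound}

For the exact result we need an error term that is proportional to
$n-x$, even when $n-x$ is very small, and that has the correct order in
$s$ and $t$.

\begin{prop} \label{approx}
Fix $\eps>0$ and $0<\eta<1$. Suppose $x$ is large,
$1 \le s<r \le (1/2-\eps)x$ and $G \subset K^r_n$ has $\binom{x}{r}$
edges. Then
$$\rk_s(G) \ge \binom{x}{s}\exp\big(-\eta\,\omega\min\{n-x,x\}\big),
\qquad \mbox{where } \omega=\frac{st}{rx}.$$
\end{prop}

\nib{Proof.} Put $b=n-x$. We first show that for any fixed
$\eps,\eta',B>0$ and large $x$,
\begin{equation} \label{bounded}
b \le B \quad \mbox{ implies } \quad
\rk_s(G) \ge \binom{x}{s}e^{-\eta'\omega}.
\end{equation}
Let $C$ be given by Lemma \ref{weak}. Choose $\sigma<\eps$ small in terms
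of $C$ and $\eta'$, and take $\delta$ from Proposition \ref{near} with
$\sigma$ in place of $\eps$. One of the following four cases applies.
\begin{itemize}
\item Suppose $r \le 4\sigma x$. Then Lemma \ref{weak} with $j=r$
suffices, as $Cst/x^2 \le 4C\sigma\omega$.
\item Suppose $r>4\sigma x$ and $t \le \delta x$. Then Proposition
\ref{near} suffices, as $\omega \ge 1/(2x)$.
\item Suppose $s \ge \sigma x$ and $t>\delta x$. Then Proposition
\ref{far} suffices, as $\omega \ge \sigma\delta$.
\item Suppose $r>4\sigma x$ and $s<\sigma x$. Put
$j=\lceil \sigma x \rceil$. Proposition \ref{far} and (\ref{f1}) give
$\rk_j(G) \ge e^{-\sigma^2}\binom{x}{j} \ge \binom{x-\sigma}{j}$. Now
Lemma \ref{weak} with $y=x-\sigma$ and (\ref{f1}) give
$\rk_s(G) \ge \binom{x}{s}\exp(-(2+2C)\sigma s/x)$. This suffices, as
$t \ge r/2$ and so $s/x \le 2\omega$.
\end{itemize}
This proves (\ref{bounded}).

Put $b_0=\eta/100$. If $b \ge C/\eta$ then the proposition follows from
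Lemma \ref{weak}. If $b_0 \le b \le C/\eta$ it follows from
(\ref{bounded}) with $\eta'=\eta b_0$. If $b=0$ it is Gottlieb's theorem.
For the remaining case $0<b<b_0$ we use an uncrossing argument, of the
kind used for the connectivity of transitive graphs \cite{Wa}.

For $F \subset K^r_n$ let $\df(F)=\binom{n}{s}-\rk_s(K^r_n \sm F)$. This
is the dimension of the intersection of $\mb{R}^F$ with the column space
of $M^r_s(K^r_n)$, so (\ref{super}) gives
$$\df(F \cup F')+\df(F \cap F') \ge \df(F)+\df(F').$$
Let $w=\binom{n}{r}-\binom{n-b_0}{r}$, and note that
$1 \le |K^r_n \sm G| \le w$. Let $\Lambda$ be the maximum of $\df(F)/|F|$
over all $F$ with $1 \le |F| \le w$, and let $F$ be a largest family that
attains it. Since $F$ is neither empty nor complete, it has a permuted
copy $F' \ne F$. Then
$$\df(F \cup F') \ge \Lambda\big(|F|+|F'|-|F \cap F'|\big)
=\Lambda|F \cup F'|.$$
By the choice of $F$ we must have $|F \cup F'|>w$, and so $|F|>w/2$.

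Write $|F|=\binom{n}{r}-\binom{n-b'}{r}$ and use the notation of Lemma
\ref{diff} with $y=n$. As $1 \le A_r \le 2$, we have
$b_0/4 \le b' \le b_0$. Apply (\ref{bounded}) to $K^r_n \sm F$, with
$\eta'=b_0^2$ and with $\eps/2$ in place of $\eps$. This gives
$$\df(F) \le \binom{n-1}{s-1}\left(b'A_s(b')+b_0^2\,\frac{t}{r}\right)
\le \binom{n-1}{s-1}b'A_s(b')e^{4b_0t/r}.$$
Since $|K^r_n \sm G|/|F|=bA_r(b)/(b'A_r(b'))$, the definition of
$\Lambda$ and the last part of Lemma \ref{diff} show that
$$\df(K^r_n \sm G) \le \binom{n-1}{s-1}bA_r(b)\frac{A_s(b')}{A_r(b')}
e^{4b_0t/r} \le \binom{n-1}{s-1}bA_s(b)e^{6b_0t/r}.$$
Finally,
$\binom{n-1}{s-1}bA_s(b)=\binom{n}{s}-\binom{x}{s}$, and this is at most
$4b\frac{s}{x}\binom{x}{s}$ by (\ref{f1}). As
$e^{6b_0t/r}-1 \le 12b_0t/r$, we conclude that
$\rk_s(G) \ge \binom{x}{s}(1-48b_0b\omega)
\ge \binom{x}{s}e^{-\eta b\omega}$. \qed

\section{Proof of Theorem \ref{main}}

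Sorting the rows and columns of $M^r_s(G)$ according to whether they
contain a vertex $v$ puts it in block triangular form. This gives the
following inequality from \cite{Ke}:
\begin{equation} \label{delete}
\rk_s(G) \ge \rk_s(G \sm v)+\rk_{s-1}(G/v).
\end{equation}
If $G$ has $n>x$ vertices then its minimum degree is a little smaller
than $\binom{x-1}{r-1}$, so an induction based on (\ref{delete}) has a
little room to spare. Over a linear number of steps this room absorbs the
error in Proposition \ref{approx}.

Let $N$ be a large real number, fix $t \ge 1$, and put $c=\eps/10$. We
prove the following statement by induction on $n$.

\medskip

\nib{Claim.} {\em Suppose $t \le r \le (1/2-\eps)N$, $s=r-t$ and
$(1-\eps)N \le x \le N$. If $G \subset K^r_n$ has $\binom{x}{r}$ edges
then}
$$\rk_s(G) \ge e^{-\kappa}\binom{x}{s}, \qquad \mbox{\em where } \quad
\kappa=c\,\frac{(N-x)b}{N^2}\cdot\frac{st}{r}
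\quad \mbox{\em and } \quad b=\min\{n-x,N\}.$$

For $x=N$ we have $\kappa=0$, so the claim contains the inequality in
Theorem \ref{main}. Note that $r \le (1/2-\eps/2)x$ throughout the stated
range.

The claim is trivial if $s=0$, and it is Gottlieb's theorem if $n=x$. If
$x \le (1-\eps/2)N$ it follows from Proposition \ref{approx} with
$\eta=c\eps/4$. If $G$ has an isolated vertex we delete it, which does
not increase $\kappa$, and use induction. So we may assume that
$s \ge 1$, $n>x>(1-\eps/2)N$, and no vertex is isolated. In this case we
will prove the claim with strict inequality. Taking $x=N$, this also
shows that equality in Theorem \ref{main} forces $G=K^r_x$; the converse
is Gottlieb's theorem.

Let $v$ be a vertex of minimum degree $d$. Then
$1 \le d \le r|G|/n=\frac{x}{n}\binom{x-1}{r-1}$. Define $0<\zeta<1$ and
$0<\xi \le x-r$ by
$$|G \sm v|=\binom{x-\zeta}{r}, \qquad |G/v|=d=\binom{x-1-\xi}{r-1},$$
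and put $\xi^*=\min\{\xi,\eps N/4\}$. Then $x-1-\xi^* \ge (1-\eps)N$. If
$\xi=\xi^*$ then (\ref{f1}) gives
$$\frac{b}{2N} \le \log\frac{n}{x} \le \frac{(r-1)\xi}{x-\xi-r}
\le \frac{2r\xi}{N},$$
so $b \le 4r\xi$. Otherwise $b \le N=4\xi^*/\eps$. In both cases
\begin{equation} \label{room}
b \le 4r\xi^*/\eps.
\end{equation}
We will compare both terms in (\ref{delete}) with
$R=d\lambda_{r-1,s-1}(x-1)>0$.

\medskip

\nib{The deletion.} By Lemma \ref{diff} with $y=x$ we have
$R=\zeta A_r(\zeta)\binom{x-1}{s-1}$, and therefore
$$R \ge \binom{x}{s}-\binom{x-\zeta}{s} \qquad \mbox{and} \qquad
R \ge \frac{\zeta s}{N}\binom{x}{s}.$$
The $r$-graph $G \sm v$ has $n-1$ vertices, and
$(n-1)-(x-\zeta)<n-x$. So its value of $\kappa$ is at most
$\kappa+c\zeta bst/(N^2r)$. By the induction hypothesis and
(\ref{room}),
\begin{align}
e^{\kappa}\rk_s(G \sm v)
&\ge \binom{x-\zeta}{s}-\frac{c\zeta bst}{N^2r}\binom{x}{s} \nonumber \\
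&\ge \binom{x}{s}-R\left(1+\frac{cbt}{Nr}\right)
\ge \binom{x}{s}-R\left(1+\frac{2\xi^*t}{5N}\right). \label{del}
\end{align}

\nib{The link.} We show that
\begin{equation} \label{link}
e^{\kappa}\rk_{s-1}(G/v) \ge R\exp\left(\frac{\xi^*t}{2N}\right).
\end{equation}
Put $y=x-1-\xi^*$. By (\ref{f2}) we have
$d\lambda_{r-1,s-1}(y) \ge R\exp(\xi^*t/N)$.

Suppose first that $\xi>\xi^*$. We apply Lemma \ref{weak} to $G/v$, with
$j=r-1$, $\gamma=d/\binom{y}{r-1} \le 1$ and $C=C(\eps/2)$. This gives
$\rk_{s-1}(G/v) \ge d\lambda_{r-1,s-1}(y)\exp(-Ct/N)$. Since
$\xi^*=\eps N/4 \ge 2C$, we obtain (\ref{link}).

Now suppose that $\xi=\xi^*$, so that
$d\lambda_{r-1,s-1}(y)=\binom{y}{s-1}$. The induction hypothesis applies
to $G/v$. Its value of $b$ is $b_1 \le \min\{b+\xi,N\}$. As
$b \le 4r\xi \le 2N\xi$, we have
$$(N-y)b_1=(N-x)b_1+b_1+\xi b_1
\le (N-x)b+N\xi+(b+\xi)+N\xi \le (N-x)b+5N\xi.$$
Also $\frac{s-1}{r-1} \le \frac{s}{r} \le 1$. So the value of $\kappa$
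for $G/v$ is at most $\kappa+5c\xi t/N \le \kappa+\xi t/(2N)$, and again
we obtain (\ref{link}).

\medskip

Substituting (\ref{del}) and (\ref{link}) in (\ref{delete}) gives
$$e^{\kappa}\rk_s(G) \ge \binom{x}{s}+R\,\frac{\xi^*t}{10N}
>\binom{x}{s}.$$
This proves the claim. All our requirements on the size of $N$ depend
only on $\eps$, so Theorem \ref{main} follows. \qed

\section{Concluding remarks}

We have not found the exact threshold. The result of \cite{AAK} for $s=1$
suggests that $K^r_n$ has minimum rank for every $s$ as soon as
$n \ge 2r$. Our argument needs some distance from this point, since the
drift in section 5 and the geometric decay in (\ref{geom}) both disappear
there. We have made no attempt to optimise the dependence of $x_0$ on
$\eps$.

Below the threshold the natural candidates are the $r$-graphs from
\cite{AAK} whose edges consist of an edge of $K^j_{2j}$ together with one
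vertex from each of $r-j$ disjoint pairs. It would be interesting to know
whether these minimise $\rk_s$ for all $s$.

Theorem \ref{main} answers the question of Frankl and Tokushige exactly
when the number of edges is $\binom{n}{r}$ with $n \ge (2+o(1))r$. A
formula for every number of edges would have to accommodate further
constructions. For instance, the complete $3$-partite $3$-graph with
parts of size $3$ has $27$ edges and $\rk_2=19$, while any $27$ triples
have a shadow of size at least $20$.

Finally, sections 4 and 6 both use characteristic zero. Over any field
one can consider the dimension of the space of polynomial functions of
degree at most $s$ on $G$, and we do not know whether Theorem \ref{main}
holds for this quantity in positive characteristic.

\appendix

\section{Proofs of the technical estimates}

\nib{Proof of Lemma \ref{diff}.} For $0 \le i \le r$ put
$$R_i=\binom{y-b}{i}\Big/\binom{y}{i}, \qquad
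T_i=\frac{y}{y-i}R_i=\prod_{l=1}^{i}\left(1+\frac{1-b}{y-l}\right).$$
Then $R_i-R_{i+1}=\frac{b}{y-i}R_i=\frac{b}{y}T_i$. Summing over $i<j$
and multiplying by $\binom{y}{j}$ shows that
$A_j(b)=\frac{1}{j}\sum_{i<j}T_i$. The first assertion follows, as
$1=T_0 \le T_1 \le \dots \le T_r \le y/(y-r) \le 2$.

Next, $\frac{d}{db}\log T_i=-\sum_{l=1}^i\frac{1}{y-l+1-b}$ lies in
$[-1,0]$. Hence so do the logarithmic derivatives of
$P=\sum_{i<s}T_i$ and $Q=\sum_{s \le i<r}T_i$, where we may assume $s<r$.
Therefore
$$\left|\frac{d}{db}\log\frac{A_r}{A_s}\right|
=\frac{Q}{P+Q}\left|\frac{Q'}{Q}-\frac{P'}{P}\right|
\le \frac{Q}{P+Q} \le \frac{2t}{r}.$$
\qed

\nib{Proof of Lemma \ref{sums}.} Put $z_l=l/(y-l+1)$ for $l \ge 0$ and
$z_l=0$ for $l<0$. Then $0 \le z_l-z_{l-1} \le 4/y$ for $l \le j$, and
$z_j \le \min\{2j/y,1-2\eps\}$. Pascal's identity gives
$B_k=\sum_{i \ge 0}\binom{y}{k-2i}$. So the ratio
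$\beta_k=B_k/\binom{y}{k}$ satisfies
$$\beta_k=1+\sum_{i \ge 1}z_kz_{k-1}\cdots z_{k-2i+1}.$$
It follows that
$$\beta_j-\beta_{j-1}
=\sum_{i \ge 1}(z_j-z_{j-2i})z_{j-1}\cdots z_{j-2i+1}
\le \sum_{i \ge 1}\frac{8i}{y}z_j^{2i-1} \le \frac{C_1j}{y^2}$$
for some $C_1=C_1(\eps)$. Take $C=4C_1$ and $a=C(j-1)/y^2$. Then
$2C_1j/y^2 \le a \le 1$. Using $\beta_j \ge 1$ and (\ref{f1}), we obtain
$$\binom{y}{j}\frac{B_{j-1}}{B_j}
=\binom{y}{j-1}\frac{\beta_{j-1}}{\beta_j}
\ge \left(1-\frac{a}{2}\right)\binom{y}{j-1}
\ge e^{-a}\binom{y}{j-1} \ge \binom{y-C/y}{j-1}.$$
\qed

\end{document}
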